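\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\diag}{diag}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hk}[1]{\widehat{k[#1]}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
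\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Bernstein center and its derived analogue]{\textbf{The Bernstein center and its derived analogue in natural characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$. Ardakov and Schneider showed that the Bernstein center of a locally pro-$p$ group $G$ without proper open centralisers is a completion $\widehat{k[Z(G)]}$ of the group ring of its center. We extend this to Hochschild cohomology. If $G$ is reductive over a finite extension $\mathfrak{F}$ of $\mathbb{Q}_p$, then $HH^i(G)=H^i(G,\widehat{k[Z(G)]})$ for $i<[\mathfrak{F}:\mathbb{Q}_p]\,c$, where $c$ is the least dimension of a noncentral geometric conjugacy class. The bound is sharp for $SL_2(\mathfrak{F})$. In degree zero we remove both hypotheses on $G$. We show that the blocks of any locally pro-$p$ group are those of its abstract group ring. We also show that finite class sums are dense in the Bernstein center for large classes of groups, but not for every $p$-adic Lie group.
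\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p>0$ and a locally profinite group $G$, and write $\Mod(G)$ for the category of smooth $k$-linear representations of $G$. The endomorphism ring of its identity functor is the \emph{Bernstein center} $\fZ(G)$. For a closed subset $Y\subseteq G$ put
\[ \hk{Y}:=\varprojlim_U\, k[YU/U], \]
the limit being over the compact open subgroups $U$ of $G$. The action of the center $Z(G)$ on representations gives an injective homomorphism $\Phi_G:\hk{Z(G)}\to\fZ(G)$.

With complex coefficients a $p$-adic reductive group has a very large Bernstein center \cite{Ber}. Characteristic $p$ is different. Ardakov \cite{Ard} computed the center of the completed group algebra of a pro-$p$ group in terms of finite conjugacy classes, and Dotto \cite{Dot} proved that for split semisimple groups the center with a fixed central character is a local ring. Our starting point is the theorem of Ardakov and Schneider (\cite{AS} Thm.\ 1.1): $\Phi_G$ is bijective provided that $G$ has an open pro-$p$ subgroup and no proper open centralisers. For $p$-adic Lie groups satisfying the same hypothesis, Schneider and Sorensen \cite{SS} have recently determined the graded center of the compact objects of the derived category, modulo locally nilpotent elements. They also describe the blocks when $Z(G)$ is topologically finitely generated.

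In this paper we strengthen the conclusion of the Ardakov--Schneider theorem, and we remove its hypotheses. Let $C:=C_c^\infty(G,k)$ be the regular representation of $G\times G$. By \cite{AS} Cor.\ 3.2, $\fZ(G)$ is the degree zero part of the \emph{derived Bernstein center}, or Hochschild cohomology,
\[ HH^*(G):=\Ext^*_{\Mod(G\times G)}(C,C). \]
For a $p$-adic Lie group this is also the Hochschild cohomology of Schneider's differential graded Hecke algebra (Remark \ref{rem:dga}). We will see that $\Phi_G$ is the first of a sequence of natural maps
\[ \Phi_G^i:H^i(G,\hk{Z(G)})\longrightarrow HH^i(G), \]
whose source is continuous cohomology for the trivial action. For a connected reductive group $\mathbf G$ which is not a torus, let $c(\mathbf G)$ be the least dimension of a noncentral conjugacy class over an algebraic closure. For instance $c(GL_n)=c(SL_n)=2n-2$.

\begin{theorem}\label{thm:A}
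Let $\mathbf G$ be a connected reductive group, not a torus, over a finite extension $\fF$ of $\Qp$. Let $G$ be an open subgroup of $\mathbf G(\fF)$, and put $\delta:=[\fF:\Qp]\,c(\mathbf G)$.
\begin{enumerate}
\item The map $\Phi^i_G$ is bijective for $i<\delta$ and injective for $i=\delta$.
\item The map $\Phi_G^\delta$ is not surjective if $G=SL_2(\fF)$ or if $G=1+p^2M_n(o_\fF)\subseteq GL_n(\fF)$. In the first case $HH^\delta(G)$ is infinite dimensional.
\end{enumerate}
\end{theorem}

Degree two, which is the degree relevant to deformations, singles out one group.

\begin{corollary}
Let $G=SL_n(\fF)$ with $n\geq2$. Then $HH^2(G)$ is the finite dimensional space $H^2(G,k)\otimes_k k[Z(G)]$, unless $G=SL_2(\Qp)$, in which case it is infinite dimensional.
\end{corollary}

In degree zero no assumption on $G$ is needed once $Z(G)$ is replaced by the following set. Let $Q=Q(G)$ be the closure of the set of those $x\in G$ which centralise a Sylow pro-$p$ subgroup of some compact open subgroup of $G$. If $G$ is locally pro-$p$, these are the elements with open centraliser. They form the quasi-center of \cite{BM}, so $Q$ is then a closed normal subgroup, and the second hypothesis of \cite{AS} says that $Q=Z(G)$.

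\begin{theorem}\label{thm:B}
For every locally profinite group $G$ we have $\fZ(G)=\hk{Q}^G$. If $G$ is locally pro-$p$, then $\fZ(G)=\fZ(Q)^G$, and every idempotent of $\fZ(G)$ lies in the group ring of a finite normal subgroup of $G$.
\end{theorem}

The cases treated in \cite{Ard} and \cite{AS}, together with discrete groups, suggest that for a locally pro-$p$ group $\fZ(G)$ should always be the closure of $Z(k[G])$, the span of the sums of finite conjugacy classes. This is often true, but it is false in general.

\begin{theorem}\label{thm:C}
The subring $Z(k[G])$ is dense in $\fZ(G)$ in each of the following cases:
\begin{enumerate}
\item $G$ is locally pro-$p$ and some open subgroup of $Q$ has a centraliser of finite index in $G$. This holds for the points of any smooth algebraic group, connected or not, over a local field of residue characteristic $p$.
\item $G$ is a compactly generated $p$-adic Lie group, and no $g\in G$ has two eigenvalues $\lambda,\lambda'$ with $|\lambda|<1<|\lambda'|$ on the center of the Lie algebra.
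\end{enumerate}
In these cases $\Phi_G$ is bijective if and only if $G$ has no proper centraliser of finite index. On the other hand, for $G=\Qp^2\rtimes\diag(p,p^{-1})^{\mathbb Z}$ we have $Z(k[G])=k$, whereas $\fZ(G)$ is infinite dimensional.
\end{theorem}

Two questions remain open. For $n\geq3$ we do not know the first degree in which $\Phi^i_G$ fails to be bijective for the full group $SL_n(\fF)$. And we do not compute $HH^i(G)$ for $i>0$ when $\fF$ has characteristic $p$.

The paper is arranged as follows. Theorems \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:measures} and \S\ref{sec:classes} by viewing $\fZ(G)$ as a space of invariant measures. In \S\ref{sec:HH} we identify $HH^*(G)$ with the cohomology of the conjugation action on $\hk G$. The main step is in \S\ref{sec:vanishing}. Where \cite{AS} uses that an index divisible by $p$ is zero in $k$, we use that corestriction across a quotient $\mathbb F_p^r$ of a uniform group is zero in degrees below $r$. Since $G$ is not compact, $r$ has to be bounded from below uniformly at infinity. For reductive groups this is done in \S\ref{sec:reductive} with the wonderful compactification. In \S\ref{sec:orbital} we construct the classes which show that the range is sharp.

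\section{Notation}

The field $k$ always has characteristic $p$ and is discrete. We write ${}^gx:=gxg^{-1}$, and $C_H(x)$ for the centraliser of $x$ in $H$. Unless we say otherwise, subgroups of $G$ act by conjugation on subsets of $G$ and on everything built from them. The stabiliser of $y$ in a group $\Gamma$ is $\Gamma_y$. A \emph{measure} on a locally profinite space is a finitely additive $k$-valued function on its compact open subsets. Group cohomology is computed with continuous cochains. We put $\mathbf p:=p$ for odd $p$ and $\mathbf p:=4$ for $p=2$.

\section{Invariant measures}\label{sec:measures}

An element $\mu\in\hk G$ has components $\mu_U=\sum_{xU}\mu(xU)\,xU$. Thus it is a measure on $G$ which, for each $U$, vanishes on almost all cosets $xU$. It acts on a $U$-fixed vector $v$ of a smooth representation by $\mu v:=\sum_{xU}\mu(xU)\,xv$. The forgetful functor on $\Mod(G)$ is $\varinjlim_U\Hom_G(k[G/U],-)$, so Yoneda's lemma identifies $\hk G$ with its endomorphism ring. (This is a form of Positselski's theorem, see \cite{AS} Prop.\ 3.1.) Consequently
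\begin{equation}\label{f:center}
\fZ(G)=\hk G^{\,G},
\end{equation}
this ring is central in $\hk G$, and $\Phi_G$ is the inclusion of $\hk{Z(G)}$.

We give $\hk G$ the projective limit topology. For closed $Y\subseteq G$ the closure of $k[Y]$ is $\hk Y$. It consists of the $\mu$ which vanish on all compact open sets disjoint from $Y$. The smallest such $Y$ is the \emph{support} of $\mu$.

The next lemma adapts the orbit counting of \cite{Ard} Prop.\ 2.1 and \cite{AS} Prop.\ 5.9 to groups which are not pro-$p$.

\begin{lemma}\label{lem:fixed}
Let a profinite group $\Gamma$ act continuously on a profinite set $Y$, and let $\mu$ be a $\Gamma$-invariant measure on $Y$.
\begin{enumerate}
\item If $\mu(Y)\neq0$, then every Sylow pro-$p$ subgroup $P$ of $\Gamma$ fixes a point of $Y$.
\item If $\Gamma$ is virtually pro-$p$ and $\mathcal P$ is a $\Gamma$-stable open partition of $Y$, then there is a $z\in k[Y]^\Gamma$ with $z(B)=\mu(B)$ for all $B\in\mathcal P$.
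\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite{AS} Cor.\ 5.3, $Y$ is the projective limit of its $P$-stable open partitions. In such a partition a nontrivial $P$-orbit has size divisible by $p$ and so contributes zero to $\mu(Y)$. Hence each partition has a member fixed by $P$. A filtered projective limit of nonempty finite sets is nonempty, so $Y^P\neq\emptyset$.

(2) Let $B$ run through representatives of the $\Gamma$-orbits in $\mathcal P$ with $\mu(B)\neq0$. By (1) some $y_B\in B$ is fixed by a Sylow subgroup of $\Gamma_B$, which is open in $\Gamma$. So the orbit $\Gamma y_B$ is finite. It meets each translate of $B$ in $n_B:=[\Gamma_B:\Gamma_{y_B}]$ points, and $p\nmid n_B$. Take $z:=\sum_B\mu(B)n_B^{-1}\sum_{y\in\Gamma y_B}y$.
\end{proof}

\begin{theorem}\label{thm:support}
For every locally profinite group $G$ we have $\fZ(G)=\hk Q^G$. If $G$ is locally pro-$p$ this equals $\fZ(Q)^G$.
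\end{theorem}
\begin{proof}
Let $\mu\in\fZ(G)$ and suppose that $\mu(xU)\neq0$. Conjugation by the compact open subgroup $U\cap{}^xU$ preserves $xU$. By Lemma \ref{lem:fixed}(1) the coset $xU$ meets $Q$. Hence $\mu\in\hk Q$. Both assertions now follow from \eqref{f:center}, applied to $G$ and to $Q$.
\end{proof}

In particular $\Phi_G$ is bijective whenever $Q=Z(G)$. This can happen without an open pro-$p$ subgroup.

\begin{example}
Let $G$ be the automorphism group of the $n$-regular tree, with $n>\max(p,3)$. We claim that $Q=1$, so that $\fZ(G)=k$. Let $P$ be a Sylow pro-$p$ subgroup of a compact open subgroup $U$. The pointwise stabiliser of a large ball around a point fixed by $U$ is a normal subgroup of $U$. It is the product of the automorphism groups $W_v$ of the branches at the boundary vertices $v$. Since $W_v$ is subnormal in $U$ and maps onto the symmetric group on $n-1\geq p$ letters, $P\cap W_v\neq1$. Any $x\neq1$ moves an end of the tree. If the ball is large enough, $x$ therefore moves one of the branches off itself, and then it does not centralise the corresponding $P\cap W_v$.
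\end{example}

\section{Finite conjugacy classes}\label{sec:classes}

In this section $G$ is locally pro-$p$. We first treat idempotents. A d\'evissage related to the following lemma appears in \cite{SS} \S3.2.

\begin{lemma}\label{lem:nil}
Let $U\subseteq G$ be an open pro-$p$ subgroup. If $\nu\in\hk G$ commutes with $U$ and $\nu_U=0$, then $\nu^n\to0$.
\end{lemma}
\begin{proof}
Let $V$ be open and normal in $U$. The left ideal $I_V:=\{\mu:\mu_V=0\}$ is the annihilator of all $V$-fixed vectors, so it is stable under right multiplication by $\nu$ and by $U$. If $J$ is the augmentation ideal of $k[U]$, then $\nu\in\hk G J+I_V$. As $\nu$ commutes with $J$, induction gives $\nu^n\in\hk GJ^n+I_V$. Finally $J^n\subseteq I_V$ for large $n$, because $U/V$ is a $p$-group.
\end{proof}

\begin{theorem}\label{thm:blocks}
Every idempotent $e\in\fZ(G)$ lies in $k[E]$ for a finite normal subgroup $E$ of $G$.
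\end{theorem}
\begin{proof}
Fix an open pro-$p$ subgroup $U$. Apply Lemma \ref{lem:fixed}(2) to the action of $U$ on the union of the cosets occurring in $e_U$. This gives $z\in k[G]^U$ with $z_U=e_U$. By Lemma \ref{lem:nil} we have $z^{p^n}-e=(z-e)^{p^n}\to0$. The support of $z$ is finite and $U$-stable, so it is centralised by an open subgroup $V\subseteq U$. Hence $V$ centralises the closed subgroup $N$ generated by the support of $e$. Note that $N$ is normal in $G$.

The group $P:=\{a\in Z(N):a^{p^n}\to1\}$ is normal in $G$ and contains $N\cap V$. It is a filtered union of open pro-$p$ subgroups of $N$. The image $\bar e$ of $e$ in $k[N/P]$ is a $G$-invariant, hence central, idempotent. The support of a central idempotent of a group ring in characteristic $p$ consists of elements of finite order prime to $p$ (\cite{Pas} Chap.\ 4 \S3). Each such element of $N/P$ has a unique lift to $N$ of order prime to $p$, since $P$ is central in $N$ and uniquely divisible by integers prime to $p$. Lifting the support of $\bar e$ in this way gives a $G$-invariant $y\in k[N]$ with image $\bar e$. The support of $y$ is a finite normal set of elements of finite order, so by Dietzmann's lemma it generates a finite normal subgroup $E$ of $G$.

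Since $y-e$ vanishes in $k[N/P]$, it vanishes in $k[N/A]$ for some open pro-$p$ subgroup $A\subseteq P$. Lemma \ref{lem:nil} for the group $N$ shows that $e=\lim y^{p^n}\in k[E]$.
\end{proof}

This completes the proof of Theorem \ref{thm:B}. We turn to density.

\begin{proposition}\label{prop:dense}
Let $N$ be a closed normal subgroup of $G$, and let $A$ be an open pro-$p$ subgroup of $N$ which is normal in $G$. Suppose that $G$ acts on $A$ through a virtually pro-$p$ profinite group $\Pi$, which acts continuously by automorphisms. Then $k[N]^G$ is dense in $\hk N^G$.
\end{proposition}
\begin{proof}
Let $\mu\in\hk N^G$. The $\Pi$-stable open subgroups of $A$ form a basis of neighbourhoods of $1$ in $N$, and they satisfy the same hypothesis. It is therefore enough to find $z\in k[N]^G$ with $z_A=\mu_A$. The union $Y$ of the cosets $x_1A,\dots,x_nA$ occurring in $\mu_A$ is $G$-stable. Each $g\in G$ acts on it by a map of the form $x_ia\mapsto x_{\sigma(i)}a_i\,{}^ga$, with $\sigma$ a permutation and $a_i\in A$. So $g$ acts as an element of the virtually pro-$p$ group $(A\rtimes\Pi)\wr\mathrm{Sym}(n)$. Now apply Lemma \ref{lem:fixed}(2) to the stabiliser of $\mu|_Y$ in this group, which is closed.
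\end{proof}

\begin{example}\label{ex:sol}
Let $G=\Qp^2\rtimes g^{\mathbb Z}$ with $g=\diag(p,p^{-1})$. Then $Q=\Qp^2$, and all nontrivial conjugacy classes are infinite, so $Z(k[G])=k$. For $j\in\mathbb Z$ put $X^{p^j}:=[(p^j,0)]-1$ and $Y^{p^j}:=[(0,p^j)]-1$ in $k[Q]$. Then
\[ k[Q/p^m\mathbb Z_p^2]=k[X^{1/p^\infty},Y^{1/p^\infty}]/(X^{p^m},Y^{p^m}). \]
Hence $\hk Q$ consists of the series $\sum c_{ab}X^aY^b$, with $a,b\in\mathbb Z[1/p]_{\geq0}$, which have finitely many terms in each bounded range of exponents. The element $g$ sends $X^aY^b$ to $X^{pa}Y^{b/p}$. It follows that $\fZ(G)$ has a topological basis consisting of $1$ and the distinct series among
\[ \sum_{j\in\mathbb Z}X^{ap^j}Y^{bp^{-j}}\qquad(a,b>0). \]
Series of this shape are familiar from the Lubin--Tate tower at infinite level \cite{Wei}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Some open pro-$p$ subgroup of $Q$ has a centraliser of finite index. Let $A$ be the intersection of its finitely many conjugates. Then $G$ acts on $A$ through a finite group, and Thm.\ \ref{thm:support} and Prop.\ \ref{prop:dense} apply. Suppose that $G=\mathbf G(\fF)$ with $\mathbf G$ smooth. Open subgroups of $\mathbf G^0(\fF)$ are Zariski dense in $\mathbf G^0$ by \cite{AS} Prop.\ 6.12. So the subgroup $\mathbf G^0(\fF)$, which has finite index, centralises $Q$.

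(2) Here $Q=\ker\Ad$, and its Lie algebra is the center of the Lie algebra of $G$. Let $N\subseteq Q$ be the closed normal subgroup generated by the supports of all elements of $\fZ(G)$, and let $\fn$ be its Lie algebra. Fix $g\in G$. We claim that all eigenvalues of $g$ on $\fn$ have absolute value $1$. Let $N_g$ be the set of elements of $N$ with relatively compact $g^{\mathbb Z}$-orbit. By \cite{Wan} Thm.\ 3.5 it is a closed subgroup, whose Lie algebra is the part of $\fn$ belonging to the eigenvalues of absolute value $1$. So it suffices to show that each $\mu\in\fZ(G)$ is supported on $N_g$.

Replacing $g$ by $g^{-1}$ if necessary, we may assume that its eigenvalues on $\fn$ have absolute value $\leq1$. Then $N$ has arbitrarily small compact open subgroups $V$ with ${}^gV\subseteq V$. The map $\varphi(xV):=({}^gx)V$ on $N/V$ is well defined, and $\varphi_*\mu_V=\mu_V$. The finite support $\Sigma$ of $\mu_V$ thus satisfies $\Sigma\subseteq\varphi(\Sigma)$, so $\varphi$ permutes $\Sigma$. For $xV\in\Sigma$ there is therefore a positive power $h$ of $g$ with ${}^h(xV)\subseteq xV$. The set $\bigcap_{j\geq0}{}^{h^j}(xV)$ is nonempty, compact and stable under $h^{\pm1}$. Hence $xV$ meets $N_g$, and the claim follows.

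We finish with an argument from \cite{GW}. The image of $G$ in $GL(\fn)$ is finitely generated, because the kernel is open, and each of its elements generates a bounded subgroup. Such a linear group is bounded by \cite{Par}, so it preserves a lattice $\Lambda\subseteq\fn$. Now $G$ is generated by a uniform open subgroup and finitely many further elements. For large $j$ each of these generators normalises $A:=\exp(p^j\Lambda)$ and acts on it through $\Ad$. Prop.\ \ref{prop:dense} applies with $\Pi=GL(\Lambda)$.

Given density, $\Phi_G$ is bijective if and only if all finite conjugacy classes lie in $Z(G)$. The last assertion is Example \ref{ex:sol}.
\end{proof}

\section{The Hochschild cohomology of $\Mod(G)$}\label{sec:HH}

From now on $G$ has a countable basis of neighbourhoods of $1$. We use two standard facts.

\begin{itemize}
\item[\textbf{A)}] Let $K$ be profinite and let $M=\varprojlim_m M_m$ for a sequence of surjections of discrete $K$-modules. The cochain complexes again form a sequence of surjections, which gives exact sequences
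\[ 0\to{\varprojlim}^1H^{i-1}(K,M_m)\to H^i(K,M)\to\varprojlim H^i(K,M_m)\to0 . \]
\item[\textbf{B)}] Let $K\subseteq G$ be an open subgroup and $M$ a topological $G$-module. The resolution $M\to\Map((G/K)^{\bullet+1},M)$ has a continuous contracting homotopy. With Shapiro's lemma it gives a spectral sequence
\[ E_1^{a,b}=\prod_{\sigma\in G\backslash(G/K)^{a+1}}H^b(G_\sigma,M)\Longrightarrow H^{a+b}(G,M), \]
where $G$ acts on $G/K$ by translation.
\end{itemize}

Recall that $G\times G$ acts on $C$ by $((g_1,g_2)F)(x)=F(g_1^{-1}xg_2)$. The following result is classical for discrete groups.

\begin{proposition}\label{prop:HH}
There are natural isomorphisms $HH^i(G)\cong H^i(G,\hk G)$.
\end{proposition}
\begin{proof}
For $W$ in $\Mod(G\times G)$ put $\cT(W):=\Hom_{1\times G}(C,W)$. We give it the topology of pointwise convergence, and let $G$ act through the diagonal. As a representation of $1\times G$, the space $C$ is the union of the compactly induced representations $C^{U\times1}$, with generators $\chara_U$. Evaluating at these generators gives
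\begin{equation}\label{f:T}
\cT(W)=\varprojlim_U W^{1\times U},
\end{equation}
the transition maps being traces. In particular $\cT(C)=\hk G$ with the conjugation action. Moreover $\cT(W)^G=\Hom_{G\times G}(C,W)$.

Let $C\to I^\bullet$ be an injective resolution. Injective objects stay injective on restriction to compact subgroups, and $C$ is injective over $1\times U$. So the resolution splits over $1\times U$. By \eqref{f:T}, $\cT(C)\to\cT(I^\bullet)$ is then a resolution with a continuous contracting homotopy. It remains to show that $H^b(G,\cT(I))=0$ for injective $I$ and $b>0$.

Let $K\subseteq G$ be a compact open subgroup and $U$ an open normal subgroup of $K$. Let $H_U\subseteq G\times G$ be the product of $1\times U$ and the diagonal copy of $K$. Then $H^b(K,I^{1\times U})=H^b(H_U,I)$, and this vanishes for $b>0$. For $U'\subseteq U$ the traces $I^{1\times U'}\to I^{1\times U}$ and $I^{H_{U'}}\to I^{H_U}$ are surjective because $I$ is injective. So \textbf{A)} gives $H^b(K,\cT(I))=0$ for $b>0$ and all $K$. By \textbf{B)}, $H^*(G,\cT(I))$ is therefore the cohomology of
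\[ \Map((G/K)^{\bullet+1},\cT(I))^G=\Hom_{G\times G}\big(k[(G/K)^{\bullet+1}]\otimes_kC,\,I\big), \]
where $G\times G$ acts on $G/K$ through the first factor. This complex is exact in positive degrees since $I$ is injective.
\end{proof}

We define $\Phi^i_G$ to be the map induced by the inclusion $\hk{Z(G)}\subseteq\hk G$.

\begin{remark}\label{rem:dga}
This remark is not used later. Let $G$ be a $p$-adic Lie group and $U$ a torsion free open pro-$p$ subgroup. By \cite{Sch}, $R\Hom_G(k[G/U],-)$ is an equivalence from the derived category $D(G)$ to the derived category of a differential graded Hecke algebra $\cH$. By the K\"unneth formula, $D(G\times G)$ corresponds in the same way to $\cH\otimes\cH$. The module $\mathcal N$ attached to $C$ has cohomology $H^*(U\times U,C)=H^*(U,k[G/U])$, which is free on the class of $\chara_U$ over the cohomology of either factor. So the first factor maps quasi-isomorphically to $R\End_{1\otimes\cH}(\mathcal N)$, and $R\End_{\cH\otimes\cH}(\mathcal N)\simeq R\Hom_{\cH\otimes\cH^{op}}(\cH,\cH)$. Thus $HH^*(G)\cong HH^*(\cH)$. The image of $HH^0(\cH)$ in the ordinary Hecke algebra is determined modulo nilpotents in \cite{SS}.
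\end{remark}

\section{Cohomology of permutation modules}\label{sec:vanishing}

In this section $G$ is a closed subgroup of some $GL_N(\Qp)$, with Lie algebra $\fg$ of dimension $d$, such that $\Ad(G)$ is \textbf{closed} in $GL(\fg)$. We have $Q=\ker\Ad$, and we assume that $Q\neq G$.

For a $d$-dimensional subspace $\fl\subseteq\fg\oplus\fg$ let $r(\fl)$ be the rank of the \emph{difference map} $\fl\to\fg$, $(a,b)\mapsto a-b$. For $x\in G$ put $\fl_x:=\{(a,\Ad(x^{-1})a):a\in\fg\}$. Then $r(\fl_x)$ is the dimension of the conjugacy class of $x$.

\begin{definition}
Let $\delta(G)$ be the minimum of $r(\fl)$, where $\fl\neq\fl_1$ runs over the closure of $\{\fl_x:x\in G\}$ in the Grassmannian.
\end{definition}

We call an open subgroup of $G$ \emph{good} if it has the form $K=\exp(L)$, where $L\subseteq\fg$ is a lattice with $[L,L]\subseteq\mathbf pL$ and $L\subseteq\mathbf p\End(\Lambda)$ for some lattice $\Lambda\subseteq\Qp^N$. Conjugates of good subgroups are good, and every compact open subgroup has a good normal subgroup. A good subgroup is uniform. The $K_m:=\exp(p^mL)$ are normal in $K$, we have $\exp(a)K_m=\exp(a+p^mL)$, and $K/K_1\cong L/pL$ is the Frattini quotient (\cite{DDMS} Chaps.\ 4 and 9). By Lazard's theorem (\cite{Laz} V.2.2, \cite{SW} Thm.\ 5.1.5) every uniform group $S$ satisfies
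\begin{equation}\label{f:Lazard}
H^*(S,k)={\textstyle\bigwedge^*}H^1(S,k).
\end{equation}

\begin{lemma}\label{lem:cores}
Let $S$ be uniform and let $S'$ be a subgroup of index $p^r$ containing the Frattini subgroup. Then $\cores:H^i(S',k)\to H^i(S,k)$ is zero for $i<r$.
\end{lemma}
\begin{proof}
There are linearly independent $\xi_1,\dots,\xi_r\in H^1(S,k)$ which vanish on $S'$. For any class $y$ we have $\xi_j\cup\cores(y)=\cores(\res(\xi_j)\cup y)=0$. In an exterior algebra an element killed by all the $\xi_j$ is a multiple of $\xi_1\cup\dots\cup\xi_r$.
\end{proof}

Fix a good subgroup $K=\exp(L)$. It acts by conjugation on $G/K_m$. Let $S_m(x)$ be the stabiliser of $xK_m$.

\begin{lemma}\label{lem:stab}
The group $S_m(x)$ is good, with lattice $L_m(x):=\{a\in L:\Ad(x^{-1})a-a\in p^mL\}$. Its Frattini subgroup is contained in $S_{m+1}(x)$.
\end{lemma}
\begin{proof}
Put $\theta:=\Ad(x^{-1})$. The element $u=\exp(a)$ fixes $xK_m$ if and only if $x^{-1}ux\in uK_m=\exp(a+p^mL)$. The matrix logarithm commutes with conjugation, so this means that $\theta a\in a+p^mL$. For $a,b\in L_m(x)$ we have $\theta b\in L$, and hence
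\[ \theta[a,b]-[a,b]=[\theta a-a,\theta b]+[a,\theta b-b]\in p^m\mathbf pL . \]
Therefore $[a,b]\in\mathbf pL_m(x)$. The last assertion holds because $pL_m(x)\subseteq L_{m+1}(x)$.
\end{proof}

\begin{lemma}\label{lem:uniform}
For each $n\geq0$ there is an $m\geq n$ such that $[S_m(x):S_{m+1}(x)]\geq p^{\delta(G)}$ for all $x\in G\setminus QK_n$.
\end{lemma}
\begin{proof}
Since $\Ad(G)$ is closed, the open mapping theorem shows that $\Ad(K_n)$ is open in $\Ad(G)$. So the closure $\mathcal L$ of $\{\fl_x:x\notin QK_n\}$ does not contain $\fl_1$. For each $\fl\in\mathcal L$ the difference map $\fl\cap(L\oplus L)\to L$ therefore has a nonzero minor of size $\delta(G)$. Locally on the Grassmannian the lattices $\fl\cap(L\oplus L)$ have bases which vary continuously, and $\mathcal L$ is compact. Hence there is an $m\geq n$ such that for every $\fl\in\mathcal L$ one of these minors has valuation at most $m$. Then at least $\delta(G)$ elementary divisors of the difference map divide $p^m$.

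For $\fl=\fl_x$ this map is $1-\Ad(x^{-1}):L_0(x)\to L$, and $L_j(x)$ is the preimage of $p^jL$. So $L_m(x)/L_{m+1}(x)$ has dimension at least $\delta(G)$ over $\mathbb F_p$.
\end{proof}

Consider the topological $G$-module
\[ M:=\hk G/\hk Q=\varprojlim_mM_m,\qquad\text{where } M_m:=k[(G\setminus QK_m)/K_m]. \]
The transition map $M_{m+1}\to M_m$ kills the cosets contained in $QK_m$. The projection $\hk G\to M$ has a continuous section, which one constructs level by level using that the transition maps of $\hk Q$ are surjective. By Prop.\ \ref{prop:HH} we get a long exact sequence
\begin{equation}\label{f:LES}
H^{i-1}(G,M)\to H^i(G,\hk Q)\to HH^i(G)\to H^i(G,M)\to H^{i+1}(G,\hk Q).
\end{equation}

\begin{proposition}\label{prop:vanish}
\leavevmode
\begin{enumerate}
\item For each $n$ there is an $m\geq n$ such that $H^i(K,M_{m+1})\to H^i(K,M_n)$ is zero for all $i<\delta(G)$.
\item For every open subgroup $H\subseteq G$ and all $i<\delta(G)$ we have $H^i(H,M)=0$.
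\item For open subgroups $H'\subseteq H$, restriction identifies $H^{\delta(G)}(H,M)$ with the set of classes $\xi\in H^{\delta(G)}(H',M)$ such that $\xi$ and ${}^g\xi$ agree on $H'\cap{}^gH'$ for all $g\in H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $m$ as in Lemma \ref{lem:uniform} and put $Y:=G\setminus QK_n$. The map $M_{m+1}\to M_n$ factors $K$-equivariantly as
\[ M_{m+1}\longrightarrow k[Y/K_{m+1}]\longrightarrow k[Y/K_m]\longrightarrow M_n . \]
Cohomology of discrete $K$-modules commutes with direct sums, so we may study the middle arrow on one orbit at a time. On the orbit of $xK_{m+1}$ it is the natural map $k[K/S_{m+1}(x)]\to k[K/S_m(x)]$. Under Shapiro's lemma this induces the corestriction from $S_{m+1}(x)$ to $S_m(x)$. By Lemmas \ref{lem:cores}, \ref{lem:stab} and \ref{lem:uniform} it vanishes in degrees below $\delta(G)$.

(2) By (1) both $\varprojlim$ and $\varprojlim^1$ of $H^i(K,M_m)$ vanish for $i<\delta(G)$. So \textbf{A)} proves the claim for good subgroups. For compact $H$ apply \textbf{B)} to a good normal subgroup, which is then the stabiliser of every $\sigma$. For general $H$ apply \textbf{B)} to any compact open subgroup.

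(3) By (2) the rows $b<\delta(G)$ of the spectral sequence \textbf{B)} for $H'\subseteq H$ vanish. Hence $H^{\delta(G)}(H,M)=E_2^{0,\delta(G)}$.
\end{proof}

Together with \eqref{f:LES} this proves the general form of our main result.

\begin{theorem}\label{thm:general}
Let $G\subseteq GL_N(\Qp)$ be a closed subgroup such that $\Ad(G)$ is closed and nontrivial. Then $H^i(G,\hk Q)\to HH^i(G)$ is bijective for $i<\delta(G)$ and injective for $i=\delta(G)$.
\end{theorem}

\section{Reductive groups}\label{sec:reductive}

The rank $r(\fl)$ can drop in a limit. We show that for reductive groups it stays at least $c(\mathbf G)$ away from $\fl_1$. The definitions of $\fl_x$ and $r$ make sense over any field.

\begin{proposition}\label{prop:boundary}
Let $\mathbf G$ be a connected reductive group, not a torus, over an algebraically closed field of characteristic zero. Let $X$ be the Zariski closure of $\{\fl_x:x\in\mathbf G\}$. Then $r(\fl)\geq c(\mathbf G)$ for all $\fl\in X$ other than $\fl_1$.
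\end{proposition}
\begin{proof}
The variety $X$ is the wonderful compactification of the adjoint group (\cite{DP}, see also \cite{EJ}). The $\fl_x$ form an open subset, and every point of the complement $\partial X$ has the form
\[ \fl=\{(a+u,\ \Ad(g)(a+v)):a\in\fm,\ u\in\fn,\ v\in\fn^-\}, \]
where $g\in\mathbf G$, and $\fp=\fm\oplus\fn$ and $\fp^-=\fm\oplus\fn^-$ are opposite proper parabolic subalgebras. For the $\fl_x$ the assertion is the definition of $c(\mathbf G)$. The set $\{\fl\in\partial X:r(\fl)<c(\mathbf G)\}$ is closed and stable under the diagonal action of $\mathbf G$. If it is nonempty, it contains a point fixed by a Borel subgroup $\mathbf B$. So it suffices to prove the inequality for $\mathbf B$-fixed $\fl\in\partial X$.

Choose a maximal torus $\mathbf T\subseteq\mathbf B$. The two projections $\fp$ and $\fp':=\Ad(g)\fp^-$ of $\fl$ are $\mathbf B$-stable, hence standard. The Levi subalgebras of a parabolic are conjugate under its unipotent radical, which acts trivially on the Levi quotient. Without changing $\fl$ we may therefore assume that $\fm$ and $\fm':=\Ad(g)\fm$ are the standard Levi subalgebras. Since $\mathbf T$ fixes $\fl$, the map $\Ad(g):\fm\to\fm'$ is $\mathbf T$-equivariant. It thus preserves the Lie algebra of $\mathbf T$ and every root space of $\fm$. So $g$ represents an element $w$ of the Weyl group which fixes all roots of $\fm$. It follows that $\fm'=\fm$ and $\fp'=\fp$, and that $w$ interchanges the roots of $\fn$ with those of $\fn^-$. Then $w^2$ preserves the positive roots, so $w$ has order two.

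An involution in a Weyl group is a product of reflections in mutually orthogonal roots. Hence $w\beta=-\beta$ for some root $\beta$, and $\beta$ is orthogonal to all roots of $\fm$. The image of the difference map is $\fn\oplus(1-\Ad(g))\fm$, and the second summand contains the coroot of $\beta$. If $n_\beta$ denotes the number of positive roots not orthogonal to $\beta$, we obtain
\[ r(\fl)\geq\dim\fn+1\geq n_\beta+1 . \]

It remains to exhibit a noncentral class of dimension at most $n_\beta+1$. Suppose that $\beta$ is long in its irreducible component. The grading $\fg=\bigoplus_{|j|\leq2}\fg_j$ by the coroot has $\dim\fg_2=1$. So the class of a nontrivial element of the root group of $\beta$ has dimension $\dim\fg-\dim\fg_0-\dim\fg_1=\dim\fg_1+2=n_\beta+1$. If $\beta$ is short, then $n_\beta+1$ equals $2l$, $4l-4$, $16$, $6$ in types $B_l$, $C_l$, $F_4$, $G_2$ respectively. In the last three cases this is at least the value $2l$, $16$, $6$ for a long root. In type $B_l$ it is the dimension of the class of $\diag(1,-1,\dots,-1)\in SO_{2l+1}$.
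\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
By restriction of scalars $G$ is a closed subgroup of some $GL_N(\Qp)$. The group $\Ad(G)$ is open in $\mathbf G^{ad}(\fF)$, so it is closed in $GL(\fg)$, and $Q=Z(G)$. Any limit $\fl$ of the $\fl_x$ is an $\fF$-subspace and defines an $\fF$-point of $X$. Ranks over $\Qp$ are $[\fF:\Qp]$ times ranks over $\fF$. So Prop.\ \ref{prop:boundary} gives $\delta(G)\geq[\fF:\Qp]\,c(\mathbf G)$, and Thm.\ \ref{thm:general} applies.
\end{proof}

\section{Orbital classes}\label{sec:orbital}

We keep the notation of \S\ref{sec:vanishing} and abbreviate $\delta:=\delta(G)$. The classes constructed here are mod $p$ counterparts of the higher orbital integrals of \cite{BB} and \cite{Nis}. For $SL_2$ we follow an idea of Moy and Tadi\'c \cite{MT}, who obtained elements of the complex Bernstein center as differences of orbital integrals.

A good subgroup $K$ is a Poincar\'e group of dimension $d$, and corestriction between good subgroups is bijective on $H^d(-,k)\cong k$ (\cite{Laz} V.2.5.8, \cite{Ser} I.4.5). For a finite $K$-set $\omega$ the cup product makes $H^i(K,k[\omega])$ dual to $H^{d-i}(K,k^\omega)$. Put
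\[ D:=C_c^\infty(G\setminus Q,k)=\varinjlim_m\ \bigoplus_{\omega\in\Omega_m}k^\omega, \]
where $\Omega_m$ is the set of $K$-orbits in $(G\setminus QK_m)/K_m$. By \textbf{A)} and Prop.\ \ref{prop:vanish}(1) we have $H^\delta(K,M)=\varprojlim_m\bigoplus_{\omega\in\Omega_m}H^\delta(K,k[\omega])$. This gives the following description, whose last part is the projection formula.

\begin{lemma}\label{lem:dual}
The cup product identifies $H^\delta(K,M)$ with the space of linear maps $H^{d-\delta}(K,D)\to H^d(K,k)$ which, for each $m$, vanish on $H^{d-\delta}(K,k^\omega)$ for almost all $\omega\in\Omega_m$. Restriction to a good subgroup corresponds to composition with corestriction.
\end{lemma}

For $\phi\in H^j(K,D)$ and $x\in G\setminus Q$, restriction and evaluation at $x$ give a class $\phi(x)\in H^j(C_K(x),k)$. If $\phi$ comes from $k^\omega$ with $\omega\in\Omega_m$, then $\phi(x)$ is the restriction of a class on $S_m(x)$ which depends only on $xK_m$, and it vanishes unless $xK_m\in\omega$.

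\begin{lemma}\label{lem:onto}
If $xK_m\in\omega\in\Omega_m$, then $\phi\mapsto\phi(x)$ maps $H^j(K,k^\omega)$ onto $H^j(C_K(x),k)$.
\end{lemma}
\begin{proof}
By Shapiro's lemma this is the restriction from $S_m(x)$ to $C_K(x)$. The latter group is uniform, and its lattice $L\cap\ker(\Ad(x)-1)$ is a direct summand of $L_m(x)$. So restriction is onto in degree one, and by \eqref{f:Lazard} in all degrees.
\end{proof}

\begin{proposition}\label{prop:compact}
If $G=K$ is itself good, then $H^\delta(G,\hk Q)\to HH^\delta(G)$ is not surjective.
\end{proposition}
\begin{proof}
By compactness $\delta=r(\fl_x)$ for some $x\notin Q$, so $H^{d-\delta}(C_K(x),k)\cong k$. The groups $H^i(K,k[K/K_m])$ are finite dimensional. By \textbf{A)} and duality, $HH^\delta(K)$ is therefore the dual of $H^{d-\delta}(K,C^\infty(K,k))$. By Lemma \ref{lem:onto} the linear form $\phi\mapsto\phi(x)$ does not vanish on the image of $H^{d-\delta}(K,D)$. So it has nonzero image in $H^\delta(K,M)$, and we conclude by \eqref{f:LES}.
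\end{proof}

The group $1+p^2M_n(o_\fF)$ is good and contains transvections, so for it $\delta(G)=[\fF:\Qp](2n-2)$. This proves one case of Theorem \ref{thm:A}(2). Here is the other.

\begin{theorem}\label{thm:SL2}
Let $G=SL_2(\fF)$ and $f:=[\fF:\Qp]$. Then $HH^{2f}(G)$ is infinite dimensional, and $\Phi_G^{2f}$ is not surjective.
\end{theorem}
\begin{proof}
We have $d=3f$, $\delta=2f$ and $Q=\{\pm1\}$. As $G$ is an amalgam of two compact open subgroups, all $H^i(G,k[Q])$ are finite dimensional. By \eqref{f:LES} it suffices to show that $H^{2f}(G,M)$ is infinite dimensional. Write $o:=o_\fF$ and let $\pi$ be a uniformiser.

We identify the groups $H^d(K,k)$, for all good $K$, with $k$ compatibly with corestriction. These identifications are compatible with conjugation, because $G$ has no nontrivial characters. In the same way we identify $H^f(\Lambda,k)$ with $k$ for all $\mathbb Z_p$-lattices $\Lambda\subseteq\fF$.

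\textit{Step 1: Orbital integrals.} For $t\in o\setminus\{\pm2\}$ let $O_t\subseteq G\setminus Q$ be the set of elements of trace $t$. It is a closed submanifold of $G$ of dimension $2f$, so the orbits of any open subgroup are open in it. Let $K=\exp(L)$ be good and $x\in O_t$. The centraliser of $x$ in $\fg$ is $\fF\cdot(x-\frac t2)$. Hence we have an isomorphism
\[ \epsilon_x:\Lambda_{K,x}:=\{s\in\fF:s(x-\tfrac t2)\in L\}\xrightarrow{\ \cong\ }C_K(x),\qquad s\longmapsto\exp\big(s(x-\tfrac t2)\big). \]
Define
\[ \lambda_{K,t}:H^f(K,D)\longrightarrow k,\qquad\phi\longmapsto\sum_{x\in K\backslash O_t}\epsilon_x^*\phi(x). \]
The sum is finite, since a compact set meets only finitely many $K$-orbits in $O_t$. We have $\epsilon_{{}^gx}={}^g\epsilon_x$ for $g\in G$. So the sum does not depend on the representatives, and conjugation by $g$ carries $\lambda_{K,t}$ to $\lambda_{{}^gK,t}$. For a good subgroup $K'\subseteq K$ and $\phi\in H^f(K',D)$, the double coset formula gives
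\[ \epsilon_x^*\big((\cores\phi)(x)\big)=\sum_y\cores_{\Lambda_{K',y}}^{\Lambda_{K,x}}\epsilon_y^*\phi(y), \]
where $y$ runs over representatives of the $K'$-orbits in the $K$-orbit of $x$. Thus $\lambda_{K,t}\circ\cores=\lambda_{K',t}$.

\textit{Step 2: The $\lambda_{K,t}$ are linearly independent.} Let $t_1,\dots,t_s$ be distinct and $x\in O_{t_1}$. The $K$-orbit of $x$ is compact and open in the closed set $Q\cup O_{t_1}\cup\dots\cup O_{t_s}$. So for large $m$ the cosets in the orbit $\omega$ of $xK_m$ meet this closed set only in the $K$-orbit of $x$. By Lemma \ref{lem:onto} there is a $\phi\in H^f(K,k^\omega)$ with $\lambda_{K,t_1}(\phi)\neq0$, whereas $\lambda_{K,t_j}(\phi)=0$ for $j>1$.

\textit{Step 3: Cancellation at infinity.} Now take $L=\mathbf p\,\mathfrak{sl}_2(o)$, so that $J:=GL_2(o)$ normalises all $K_m$. Fix $t,t'$ and $m$. We claim that $\lambda_{K,t}-\lambda_{K,t'}$ vanishes on $H^f(K,k^\omega)$ for almost all $\omega\in\Omega_m$. The least valuation $-n$ of a matrix entry is constant on the union of the cosets in $\omega$, and only finitely many $\omega$ have $n$ below a given bound. So we may assume that $n$ is large. Put
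\[ x_t:=\begin{pmatrix}t&\pi^{-n}\\-\pi^n&0\end{pmatrix}. \]
Let $O_t(n)$ be the set of $x\in O_t$ for which the least valuation of an entry is $-n$. For such $x$ the reduction of $\pi^nx$ modulo $\pi$ is nilpotent and nonzero, so $o^2$ is a free $o[\pi^nx]$-module of rank one. Hence $O_t(n)$ is the $J$-orbit of $x_t$, and $C_J(x_t)=o[\pi^nx_t]^\times$. The image of this centraliser in $GL_2(o/\pi^n)$ does not depend on $t$. Since $o^\times K$ is open in $J$, it follows that $KC_J(x_t)=KC_J(x_{t'})$ for large $n$. So there is one set $R\subseteq J$ such that the ${}^gx_t$ and the ${}^gx_{t'}$, for $g\in R$, represent the $K$-orbits in $O_t(n)$ and $O_{t'}(n)$ respectively.

With $h:=\diag(1,-1)$ we compute
\[ x_t^{-1}x_{t'}=\begin{pmatrix}1&0\\(t'-t)\pi^n&1\end{pmatrix},\qquad x_t^{-1}hx_t=\begin{pmatrix}-1&0\\2t\pi^n&1\end{pmatrix}. \]
For large $n$ the first formula gives $x_tK_m=x_{t'}K_m$, and both lattices $\Lambda_{K,x_t}$ and $\Lambda_{K,x_{t'}}$ equal $\Lambda:=\mathbf p\pi^no$. So $\epsilon_{x_t}$ and $\epsilon_{x_{t'}}$ are homomorphisms from $\Lambda$ to the same group $S:=S_m(x_t)$. Their logarithms at $s\in\Lambda$ differ by $\frac12s(t-t')h$. The second formula shows that $p^m\mathbf p\,o\,h\subseteq L_m(x_t)$. Hence this difference lies in $pL_m(x_t)$ once $\pi^n\in2p^{m+1}o$. The two homomorphisms then agree modulo the Frattini subgroup of $S$, and by \eqref{f:Lazard} they induce the same map on $H^*(S,k)$. All of this is preserved under conjugation by $J$. So for $\phi\in H^f(K,k^\omega)$ and each $g\in R$, the term of $\lambda_{K,t}(\phi)$ at ${}^gx_t$ equals the term of $\lambda_{K,t'}(\phi)$ at ${}^gx_{t'}$. This proves the claim.

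\textit{Step 4: Passage to $G$.} By Step 3 and Lemma \ref{lem:dual} the form $\lambda_{K,t}-\lambda_{K,t'}$ defines a class $\xi_{t,t'}\in H^{2f}(K,M)$. Let $g\in G$ and choose a good subgroup $K'\subseteq K\cap{}^gK$. By Step 1 the restrictions of $\xi_{t,t'}$ and ${}^g\xi_{t,t'}$ to $K'$ both correspond to $\lambda_{K',t}-\lambda_{K',t'}$. By Prop.\ \ref{prop:vanish}(3) the two classes therefore agree on $K\cap{}^gK$, and $\xi_{t,t'}$ comes from $H^{2f}(G,M)$. For fixed $t'$ and varying $t\neq t'$ these classes are linearly independent by Step 2.
\end{proof}

\end{document}
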